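\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}

\title[Diophantine sextuples with strong pair: a short proof]
{Rational Diophantine sextuples with strong pair:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rational Diophantine $m$-tuple consists of $m$ distinct nonzero rationals whose pairwise products are all one less than a square. It is strong if the squares of its elements are also one less than a square. Dujella, Kazalicki and Petri\v{c}evi\'c found three families of triples which contain a strong pair and have infinitely many extensions to sextuples. We give a short proof of their theorem which can be checked by hand. It rests on the observation that, for these triples, suitable square roots $r,s,t$ of $ab+1$, $ac+1$, $bc+1$ satisfy $1/r+1/s+1/t=0$.
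\end{abstract}

\maketitle

\section{Introduction}

Distinct nonzero rationals $a_1,\dots,a_m$ form a rational Diophantine $m$-tuple if $a_ia_j+1$ is the square of a rational number whenever $i\neq j$. An element $a$ is {\bf strong} if $a^2+1$ is a square, and a tuple is strong if all its elements are. The classical examples are the quadruples
$$
\left\{\frac1{16},\,\frac{33}{16},\,\frac{17}{4},\,\frac{105}{16}\right\}
\qquad\text{and}\qquad \{1,3,8,120\}
$$
of Diophantus and Fermat. No positive integer can be added to Fermat's set, by a theorem of Baker and Davenport \cite{BD}, and He, Togb\'e and Ziegler \cite{HTZ} ruled out quintuples of positive integers altogether.

Over the rationals there are larger sets. Euler knew infinitely many quintuples, and the first sextuple is due to Gibbs \cite{Gibbs}. Dujella, Kazalicki, Miki\'c and Szikszai \cite{DKMS} obtained infinitely many sextuples from elliptic curves with a point of order $3$, and other families followed in \cite{DK,DKP-sq,DKP-reg}. Dujella and Petri\v{c}evi\'c \cite{DP} showed that there are infinitely many strong triples. The book \cite{book} gives a full account of the subject.

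This paper concerns the sextuples with a strong pair constructed by Dujella, Kazalicki and Petri\v{c}evi\'c \cite{DKP}. To state their result, let $C$ be the affine curve $p(u,v)=0$, where
\begin{align*}
p(u,v)={}&3u^4v^4-8u^4v^3+6u^4v^2-u^4-8u^3v^4+4u^3v^3-8u^3v^2\\
&+12u^3v+6u^2v^4-8u^2v^3+4u^2v^2+8u^2v+6u^2\\
&+12uv^3+8uv^2+4uv+8u-v^4+6v^2+8v+3.
\end{align*}
With the abbreviations
\begin{gather*}
e=uv-u-v-1,\qquad g=uv-u+v+1,\qquad h=uv+u-v+1,\\
N=(u^2-1)(v^2-1),
\end{gather*}
their three families are
\begin{align*}
\mathcal F_1(u,v)&=\left[\frac{2u}{u^2-1},\ \ \frac{2v}{v^2-1},\ \ \frac{2N}{e^2}\right],\\
\mathcal F_2(u,v)&=\left[\frac{2u}{u^2-1},\ \ -\frac{2(u-v)(uv+1)}{gh},\ \ -\frac{2h(u^3v-u^3-v-1)}{(u^2-1)g^2}\right],\\
\mathcal F_3(u,v)&=\left[-\frac{2v}{v^2-1},\ \ -\frac{2(u-v)(uv+1)}{gh},\ \ \frac{2g(v^3u-v^3-u-1)}{(v^2-1)h^2}\right].
\end{align*}
We give a new proof of the main theorem of \cite{DKP}.

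\begin{theorem}\label{thm:1}
Let $(u,v)\in C(\Q)$ and $i\in\{1,2,3\}$, and suppose that the elements of $\mathcal F_i(u,v)$ are defined, distinct and nonzero. Then they form a rational Diophantine triple, the first two of them form a strong pair, and the triple is contained in infinitely many rational Diophantine sextuples.
\end{theorem}

A single suitable point of $C$, such as the one in the example at the end of the paper, now gives the second theorem of \cite{DKP}.

\begin{theorem}\label{thm:2}
Infinitely many rational Diophantine sextuples contain a strong pair.
\end{theorem}

The only earlier proof that we know is the one in \cite{DKP}. It solves two regularity equations, substitutes the solutions into a polynomial of degree $8$ which detects a point of order $3$, and factors the two results. The family $\mathcal F_2$ is reached through an auxiliary curve birational to $C$, and the sextuples are supplied by \cite{DKMS}.

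We replace the polynomial of degree $8$ by the relation $1/r+1/s+1/t=0$ between square roots of $ab+1$, $ac+1$ and $bc+1$. For $\mathcal F_1$, this relation can be read off from the equation of $C$. A fractional linear map then carries $\mathcal F_1$, together with its sextuples, to $\mathcal F_2$. Regularity, the two factorizations and the auxiliary curve are no longer needed.

We also prove that the point which generates the sextuples has infinite order for \emph{every} admissible $(u,v)$. The last assertion of Theorem \ref{thm:1} depends on this step, which is not discussed in \cite{DKP}. Apart from the group law, the only result that we use without proof is the integrality part of the Nagell--Lutz theorem.

\section{Induced elliptic curves}\label{sec:induced}

Throughout this section, $\{a,b,c\}$ is a rational Diophantine triple and $r,s,t$ are nonzero rationals such that
\begin{equation}\label{eq:rst}
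ab+1=r^2,\qquad ac+1=s^2,\qquad bc+1=t^2,\qquad \frac1r+\frac1s+\frac1t=0.
\end{equation}
The triple induces the elliptic curve
$$
E:\quad y^2=f(x)=(x+ab)(x+ac)(x+bc),
$$
which has the rational points $P=[0,abc]$ and $S=[1,rst]$. Put $X=x-1$. Since $rs+rt+st=0$, we have
$$
f(x)=(X+r^2)(X+s^2)(X+t^2)=X^3+\bigl(rst-(r+s+t)X\bigr)^2.
$$
So the line $y=rst-(r+s+t)X$ meets $E$ three times at $S$, and $S$ has order $3$.

The next proposition is the construction of \cite[Section 2]{DKMS}, which builds on the descent argument of \cite{Duj}. We include its proof for completeness.

\begin{proposition}\label{prop:ext}
If $P$ has infinite order, then there are infinitely many pairwise disjoint three-element sets $D$ for which $\{a,b,c\}\cup D$ is a rational Diophantine sextuple.
\end{proposition}

\begin{proof}
Let $Q_1,Q_2,Q_3\in E(\Q)\setminus\{\mathcal O\}$ satisfy $Q_1+Q_2=Q_3$, and write $x_i=x(Q_i)$. The chord or tangent $y=L(x)$ through $Q_1$ and $Q_2$ is defined over $\Q$, and
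$$
f(x)-L(x)^2=(x-x_1)(x-x_2)(x-x_3).
$$
Taking $x=-bc$ and $x=0$, we get
\begin{align}
(x_1+bc)(x_2+bc)(x_3+bc)&=L(-bc)^2,\label{eq:desc}\\
x_1x_2x_3+(abc)^2&=L(0)^2.\label{eq:cross}
\end{align}

For $n\ge1$ and $j\in\{0,1,2\}$, put
$$
Q=nP+jS,\qquad T_{n,j}=P+2Q,\qquad d_{n,j}=\frac{x(T_{n,j})}{abc}.
$$
The points $Q$, $2Q$ and $T_{n,j}$ have infinite order, so $x+bc$ is finite and nonzero at each of them. By \eqref{eq:desc} for the sum $Q+Q$, the number $x(2Q)+bc$ is a square. By \eqref{eq:desc} for the sum $P+2Q$, so is
$$
\frac{x(T_{n,j})+bc}{bc}=ad_{n,j}+1.
$$
By symmetry, $bd_{n,j}+1$ and $cd_{n,j}+1$ are squares. For $i\ne j$ we have $T_{n,j}=T_{n,i}\pm S$, because $S$ has order $3$. As $x(\pm S)=1$, equation \eqref{eq:cross} shows that $d_{n,i}d_{n,j}+1$ is a square.

No two of the points $T_{n,j}=(2n+1)P+2jS$ are equal or opposite, so all the numbers $d_{n,j}$ are distinct. Hence we may take $D=\{d_{n,0},d_{n,1},d_{n,2}\}$, omitting the at most four values of $n$ for which this set meets $\{0,a,b,c\}$.
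\end{proof}

The hypothesis on $P$ does not follow from \eqref{eq:rst}. The triple $\{-\frac{12}7,\frac{15}{28},-\frac74\}$ satisfies \eqref{eq:rst} with $(r,s,t)=(\frac27,2,-\frac14)$, and Dujella and Miki\'c \cite{DM} found that its curve has rank $0$. The triples $\mathcal F_1$ satisfy one more relation, which excludes this behaviour.

\begin{proposition}\label{prop:inf}
If $cr^2=2st$, then $P$ has infinite order.
\end{proposition}

\begin{proof}
We look for a prime dividing the numerators of $r$, $s$ and $t$. Let $\rho=1/r$, $\sigma=1/s$ and $\tau=1/t$, so that $\rho+\sigma+\tau=0$. Dividing $(s^2-1)(t^2-1)=c^2(r^2-1)$ by $s^2t^2$ gives
\begin{equation}\label{eq:rho}
(1-\sigma^2)(1-\tau^2)=4\rho^2(1-\rho^2).
\end{equation}
The left side equals $(1+\sigma\tau)^2-\rho^2$, so $(1+\sigma\tau)^2=\rho^2(5-4\rho^2)$. If $2\rho$ were an integer, this would force $\rho^2=1$ or $\rho^2=1/4$. In the first case $ab=0$. In the second, $\sigma\tau=-2$ and $(\sigma-\tau)^2=\rho^2-4\sigma\tau=33/4$. Both are impossible.

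Thus $|2\rho|>1$ in the $\ell$-adic absolute value for some prime $\ell$. Then $|\rho|>1$, and the right side of \eqref{eq:rho} has absolute value $|2\rho|^2|\rho|^2>|\rho|^2$. If $|\tau|\le1$, then $|\sigma|=|\rho|$ and the left side has absolute value at most $|\rho|^2$. Therefore $|\tau|>1$, and likewise $|\sigma|>1$. That is, $|r|,|s|,|t|<1$.

Choose $k\in\Q$ so that $kr,ks,kt$ are integers with greatest common divisor $1$. One of them is prime to $\ell$, so $|k|>1$. The substitution $(X,Y)=(k^2(x-1),k^3y)$ takes $E$ to
$$
Y^2=(X+k^2r^2)(X+k^2s^2)(X+k^2t^2),
$$
and takes $P$ to a point with $X=-k^2\notin\Z$. By the Nagell--Lutz theorem \cite[Chapter 2]{ST}, if $F\in\Z[X]$ is a monic cubic with distinct roots, then every affine rational point of finite order on $Y^2=F(X)$ has integer coordinates. So $P$ has infinite order.
\end{proof}

\begin{remark}
In terms of $r,s,t$, the polynomial of degree $8$ from \cite[Lemma 1]{DKMS}, which is the one used in \cite{DKP}, equals
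$$
(rs+rt+st)(-rs+rt+st)(rs-rt+st)(rs+rt-st).
$$
Thus \eqref{eq:rst} is the known criterion for $S$ to have order $3$, reduced to one factor by a choice of signs. We do not use this fact.
\end{remark}

\section{Strong elements and a fractional linear map}\label{sec:map}

For $a\in\Q$, consider the map
$$
\varphi(\xi)=\frac{a-\xi}{a\xi+1},
$$
defined for rational $\xi$ with $a\xi+1\neq0$. It is injective because $a^2+1\ne0$, and it interchanges $0$ and $a$. We claim no novelty for this map. It is implicit in \cite[Section 6]{DKP}, where the families are compared by means of isomorphisms of their induced curves after the theorem has been proved. To our recollection, it also occurs for strong triples in \cite{DP}.

\begin{proposition}\label{prop:map}
Let $\{a,a_2,\dots,a_m\}$ be a rational Diophantine $m$-tuple in which $a$ is strong and no element equals $-1/a$. Then $\{a,\varphi(a_2),\dots,\varphi(a_m)\}$ is a rational Diophantine $m$-tuple, and $\varphi(a_i)$ is strong whenever $a_i$ is.
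\end{proposition}

\begin{proof}
The new set is the image of $\{0,a_2,\dots,a_m\}$, so its elements are distinct and differ from $\varphi(a)=0$. Both claims now follow on taking $\xi,\eta\in\{0,a_2,\dots,a_m\}$ in the identity
\[
\varphi(\xi)\varphi(\eta)+1=\frac{(a^2+1)(\xi\eta+1)}{(a\xi+1)(a\eta+1)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:1}}

The equation of $C$ can be written as
\begin{equation}\label{eq:C}
e^2(g+h)^2=Ngh.
\end{equation}
Indeed, with $w=uv$ and $z=u+v$ we have
$$
e=w-1-z,\qquad g+h=2(w+1),\qquad N=(w+1)^2-z^2,\qquad gh=N+4w,
$$
and both $p(u,v)$ and $e^2(g+h)^2-Ngh$ are equal to
$$
(w+1)^2(3w^2-14w+3)-8(w+1)^2(w-1)z+(6w^2+16w+6)z^2-z^4.
$$
(This identity appears in \cite[Section 4]{DKP}, with a factor $4$ omitted, where it serves only to show that $ab+1$ is a square.)

Whenever $Ne\ne0$, we write $[a,b,c]=\mathcal F_1(u,v)$. Here $a$ and $b$ are strong, since $(2u)^2+(u^2-1)^2=(u^2+1)^2$, and similarly for $v$. From
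$$
gh-N=4uv,\qquad g^2-e^2=4u(v^2-1),\qquad h^2-e^2=4v(u^2-1)
$$
we obtain
\begin{equation}\label{eq:prod}
ab+1=\frac{gh}{N},\qquad ac+1=\frac{g^2}{e^2},\qquad bc+1=\frac{h^2}{e^2}.
\end{equation}

\subsection*{The family $\mathcal F_1$}
Suppose that $a,b,c$ are defined, distinct and nonzero. If $gh=0$, then \eqref{eq:C} gives $g=h=0$, so $u=v$ and $a=b$. Hence $gh\ne0$, and $g+h\ne0$ by \eqref{eq:C}. Put
$$
r=-\frac{gh}{e(g+h)},\qquad s=\frac ge,\qquad t=\frac he,
$$
so that $1/r+1/s+1/t=0$. Equation \eqref{eq:C} says precisely that $r^2=gh/N$. By \eqref{eq:prod}, the set $\{a,b,c\}$ is therefore a rational Diophantine triple satisfying \eqref{eq:rst}, and $\{a,b\}$ is a strong pair. Moreover,
$$
cr^2=\frac{2gh}{e^2}=2st.
$$
Propositions \ref{prop:inf} and \ref{prop:ext} now give infinitely many sextuples $\{a,b,c\}\cup D$, with the sets $D$ pairwise disjoint.

\subsection*{The family $\mathcal F_2$}
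Suppose that the elements of $\mathcal F_2(u,v)$ are defined, distinct and nonzero. Then $u\ne0,\pm1$, $gh\ne0$ and $g+h=2(uv+1)\ne0$. By \eqref{eq:C}, if one of $N$ and $e$ vanishes, then both do. But $N=0$ means that $v=\pm1$, and then $e\in\{-2,-2u\}$ is nonzero. So $Ne\neq0$, and $a,b,c$ are defined.

Using \eqref{eq:prod}, we find
$$
\varphi(b)=-\frac{2(u-v)(uv+1)}{gh},\qquad
\varphi(c)=-\frac{2\bigl((u^2-1)N-ue^2\bigr)}{(u^2-1)g^2}.
$$
Since $e=u(v-1)-(v+1)$ and $h=u(v+1)-(v-1)$, we have
\begin{align*}
(u^2-1)N-ue^2&=(u^4+1)(v^2-1)-u^3(v-1)^2-u(v+1)^2\\
&=h\cdot\bigl(u^3(v-1)-(v+1)\bigr).
\end{align*}
Consequently,
$$
\mathcal F_2(u,v)=[a,\varphi(b),\varphi(c)].
$$
The numbers $a,0,b,c$ are distinct, because their images $0,a,\varphi(b),\varphi(c)$ are. So the previous case applies to $\{a,b,c\}$. By Proposition \ref{prop:map}, $\mathcal F_2(u,v)$ is a rational Diophantine triple and $\{a,\varphi(b)\}$ is a strong pair. At most one of the sets $D$ contains $-1/a$. For all the others, the same proposition gives sextuples $\{a,\varphi(b),\varphi(c)\}\cup\varphi(D)$, and these are distinct since $\varphi$ is injective.

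\subsection*{The family $\mathcal F_3$}
Interchanging $u$ and $v$ preserves $C$ and interchanges $g$ and $h$. Hence $\mathcal F_3(u,v)=-\mathcal F_2(v,u)$, as noted in \cite{DKP}. Changing the signs of all elements of a tuple leaves their products and squares unchanged, so this case follows from the previous one. \qed

\subsection*{Example}
Let $(u,v)=(-128/119,\,135/169)$ and $M=119\cdot169$. Then
$$
Me=-31824,\quad Mg=272\cdot149,\quad Mh=-234\cdot149,\quad M^2N=-722\cdot31824.
$$
Both sides of \eqref{eq:C} equal $(31824\cdot38\cdot149)^2/M^4$, so $(u,v)\in C(\Q)$. We get
$$
\mathcal F_1(u,v)=\left[-\frac{30464}{2223},\ -\frac{22815}{5168},\ -\frac{361}{7956}\right],
$$
which is, up to sign, the first numerical example of \cite{DKP}. Here
$$
(r,s,t)=\left(-\frac{149}{19},\ -\frac{149}{117},\ \frac{149}{136}\right).
$$
The last relation in \eqref{eq:rst} reads $19+117=136$, and the prime in the proof of Proposition \ref{prop:inf} is $\ell=149$. Applying Theorem \ref{thm:1} to this triple proves Theorem \ref{thm:2}.

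\end{document}
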